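\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\BA}{\mathbb A}\newcommand{\BR}{\mathbb R}
\newcommand{\CO}{\mathcal O}\newcommand{\CC}{\mathcal C}\newcommand{\CK}{\mathcal K}
\newcommand{\fa}{\mathfrak a}\newcommand{\fg}{\mathfrak g}\newcommand{\fh}{\mathfrak h}
\newcommand{\fl}{\mathfrak l}\newcommand{\fm}{\mathfrak m}\newcommand{\fp}{\mathfrak p}
\newcommand{\fs}{\mathfrak s}\newcommand{\fv}{\mathfrak v}
\newcommand{\msf}{\mathscr F}\newcommand{\msp}{\mathscr P}
\newcommand{\rs}{\mathrm{rs}}\newcommand{\vol}{\mathrm{vol}}\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\Trd}{\mathrm{Trd}}\newcommand{\End}{\mathrm{End}}\newcommand{\inv}{\mathrm{inv}}
\newcommand{\diag}{\mathrm{diag}}\newcommand{\bs}{\backslash}\newcommand{\wt}{\widetilde}
\newcommand{\da}{\leftrightarrow}
\newcommand{\mat}[2]{\left(\begin{smallmatrix}0&#1\\#2&0\end{smallmatrix}\right)}

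\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{A short proof of Li's identities between Fourier transforms of weighted orbital integrals in the case of Guo-Jacquet}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huajie Li has compared the Fourier transforms of invariant weighted orbital integrals on the two local infinitesimal symmetric spaces of Guo-Jacquet. We give a short proof of his theorem for an arbitrary central simple algebra. It starts from the same trace formulae and the same weighted fundamental lemma, but needs no limit formula, no abelianised Galois cohomology and no induction on the group. It also shows that the constant in the identity has to include the Kottwitz sign.
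\end{abstract}

\maketitle
\tableofcontents

\section{\textbf{Introduction}}

The comparison of relative trace formulae proposed by Guo and Jacquet \cite{Guo} aims to extend Waldspurger's theorem on toric periods to $GL_{2n}$. Guo proved the fundamental lemma. C.~Zhang \cite{Zh} proved the smooth transfer, the main step being that transfer commutes with the Fourier transform on the tangent spaces. Beyond the elliptic terms one meets weighted orbital integrals, both on the tangent spaces \cite{Li1,Li2} and on the symmetric spaces \cite{CL}. H.~Li \cite{Li4} extended Zhang's identity to these integrals. The purpose of this paper is to prove Li's theorem more simply.

Let $E/F$ be a quadratic extension of non-archimedean local fields of characteristic zero, with quadratic character $\eta$. Put $(G,H)=(GL_{2n},GL_n\times GL_n)$. Let $\fg'\simeq\Mat_r(D)$, with $D$ a division algebra, be a central simple $F$-algebra of degree $2n$ containing $E$. Let $G'$ be its unit group and $H'$ the centraliser of $E$. Write $\fs$ and $\fs'$ for the tangent spaces of $G/H$ and $G'/H'$. Fix a Levi subgroup $M'$ of $H'$ and the matching Levi subgroup $M$ of $G$. By \cite{Li3}, the Fourier transforms of the invariant weighted orbital integrals are given by kernels $\hat i_M^G(\eta,X,U)$ and $\hat i_{M'}^{H'}(Y,V)$. For $X=\mat AB\in\fs_\rs(F)$ put $\kappa(X)=\eta(\det A)$ and $\eta(X)=\eta(\det AB)$. Matching orbits, measures and the Weil constants $\gamma_\psi$ are defined in Section \ref{s:not}.

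\begin{thm}\label{main}
Let $X\in(\fm\cap\fs_\rs)(F)$ and $U\in\fs_\rs(F)$.
\begin{enumerate}
\item If $Y\in(\wt{\fm'}\cap\fs'_\rs)(F)$ and $V\in\fs'_\rs(F)$ satisfy $X\overset M\da Y$ and $U\da V$, then
$$\gamma_\psi(\fh(F))^{-1}\kappa(X)\kappa(U)\,\hat i_M^G(\eta,X,U)=(-1)^r\gamma_\psi(\fh'(F))^{-1}\,\hat i_{M'}^{H'}(Y,V).$$
\item If $\eta(X)\neq\eta(U)$, then $\hat i_M^G(\eta,X,U)=0$.
\end{enumerate}
\end{thm}

This is \cite[Theorem 1.1]{Li4} in its full generality, with one correction. The Kottwitz sign $(-1)^r$ of $G'$ is absent from the statement given there. It makes no difference when $r$ is even, but it is needed when $r$ is odd. Remark \ref{r:sign} confirms this by a direct computation for $n=1$.

Like \cite{Zh} and \cite{Li4}, we follow the global method of Waldspurger \cite{Wa}, which Chaudouard \cite{Ch} adapted to weighted orbital integrals. We use the same two main inputs as \cite{Li4}, namely the trace formulae of \cite{Li1,Li2} and the weighted fundamental lemma of \cite{Li2}. No result of \cite{Li4} is used. The deduction of the theorem from these inputs changes in three places.

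\emph{Auxiliary test functions.} In \cite[\S5]{Li4} these are built from limit formulae for all the kernels $\hat i_M^L$, which come from \cite[\S7]{Zh} and \cite[\S10]{Li3}. We dilate a pair of matching functions and multiply it by a Gaussian. The Fourier transforms are then found by completing a square (Lemma \ref{l:gauss}). The computation is Weil's \cite{We}, and it has served in other transfer problems \cite{Ja,BP}.

\emph{Rational orbits without a match.} Their contribution is shown to vanish in \cite[\S\S3.3, 3.4, 9.6]{Li4} by means of abelianised cohomology, dual groups, an argument of Labesse \cite{Lab} and the Hasse principle for adjoint groups. Here the obstruction is a Brauer class. Its nonzero local components are the edges of a graph with even degrees, while Arthur's splitting formula forbids a cycle in that graph (Lemma \ref{l:graph}).

\emph{Isolation of one place.} In \cite[\S9.7]{Li4} the weights at the other places are removed by induction on the group. We fix the set of auxiliary places after the rational orbit, and we concentrate the archimedean function at a point. Then no other place carries a weight.

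Sections \ref{s:not} and \ref{s:orb} contain the preliminaries and the criterion for matching orbits. In Section \ref{s:res} we state Proposition \ref{key} and deduce the theorem. Sections \ref{s:test}--\ref{s:glob} supply the test functions, the unramified input and the global input. Section \ref{s:proof} proves the proposition.

\section{\textbf{Notation and preliminaries}}\label{s:not}

\subsection{The two symmetric pairs}

Let $F$ be a local field of characteristic zero or a number field, and let $E=F(\alpha)$ with $\alpha^2=\delta\in F$. The group $H$ acts by conjugation on $\fs=\{\mat AB:A,B\in\Mat_n\}$. Put $\omega=\mat11\in G(F)$. In $\fg'$, the subspaces $\fh'$ and $\fs'$ consist of the elements which commute, respectively anticommute, with $\alpha$. Write $\fh'=\Mat_m(D')$, where $D'$ is a division algebra of degree $e$ over $E$. Then $n=me$ and $\fg'=\Mat_m(C)$, where $C\supseteq D'$ is central simple of degree $2e$ over $F$. Both $\fg$ and $\fg'$ carry the forms
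$$\langle Z,Z'\rangle=\Trd(ZZ'),\qquad q(Z)=\tfrac12\langle Z,Z\rangle.$$

We shall also meet the completions of a second pair defined over a number field. There $D'$ need not be a division algebra, and $E$ may be $F\times F$, in which case $\eta=1$. Lemmas \ref{l:flat}, \ref{l:brauer}.(1), \ref{l:bump} and \ref{l:gauss} are proved in this generality.

The reduced characteristic polynomial of an element $Z$ of $\fs$ or $\fs'$ has the form $p_Z(t^2)$, with $p_Z$ monic of degree $n$. The sum of the roots of $p_Z$ is $q(Z)$. The element $Z$ is regular semi-simple if and only if $p_Z$ is separable and $p_Z(0)\ne0$, and its rational orbit is then determined by $p_Z$ (see \cite[\S3]{Li1} and \cite[\S3]{Li2}). Over an algebraic closure the two pairs coincide, and such a $Z$ is conjugate to $\mat1A$ with $A$ diagonal. It follows, for either pair, that
$$F[Z^2]\simeq F[t]/(p_Z),\qquad H_Z(F)=F[Z^2]^\times,\qquad \fs_Z(F)=F[Z^2]Z,$$
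where the subscript denotes the centraliser, and that $Z'\mapsto p_{Z'}$ is \'etale on $\fs_Z\cap\fs_\rs$. For regular semi-simple $X\in\fs(F)$ and $Y\in\fs'(F)$, we write $X\da Y$ if $p_X=p_Y$. In this case the isomorphism $F[X]\simeq F[Y]$ identifies $H_X$ with $H'_Y$ and $\fs_X$ with $\fs'_Y$, and it preserves $p$.

\subsection{Levi subgroups and weights}

A partition of $\{1,\dots,n\}$ into $\ell$ blocks defines diagonal idempotents $\epsilon_1,\dots,\epsilon_\ell\in\Mat_n(F)$, which we embed diagonally in $\fh$. Their centraliser $M$ in $G$ is called an $\omega$-stable Levi subgroup, and we put $M_H=M\cap H$. All Levi subgroups of $G$ below are of this kind. Likewise a partition of $\{1,\dots,m\}$ defines idempotents in $\Mat_m(F)\subseteq\fh'$, with centralisers $M'$ in $H'$ and $\wt{\fm'}$ in $\fg'$. The Levi subgroup $M$ matching $M'$ is obtained by replacing each index with $e$ consecutive ones. Regular semi-simple elements $X\in\fm\cap\fs$ and $Y\in\wt{\fm'}\cap\fs'$ have blocks $X_i$ and $Y_i$. We write $X\overset M\da Y$ if $p_{X_i}=p_{Y_i}$ for all $i$. We say that $X$ is $M$-elliptic if all the $p_{X_i}$ are irreducible, and similarly for $Y$.

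For non-archimedean $F$, let $\CK=\Mat_n(\CO_F)^2$ and $\CK'=\Mat_m(\CO_{D'})$, where $\CO_{D'}$ is a maximal order. Let $K\subseteq H(F)$ and $K'\subseteq H'(F)$ be their unit groups. At complex places we use the unitary groups.

Let $\msf(M)$ be the set of parabolic subgroups of $G$ containing $M$, and $\msp(M)$ the subset with Levi factor $M$. Elements $Q\in\msf(M)$ correspond to ordered partitions of $\{1,\dots,\ell\}$, and so to parabolic subgroups $Q'\supseteq M'$ of $H'$. The reduced norms of the blocks of $\fm$ and $\wt{\fm'}$ identify $\fa_M$ and $\fa_{M'}$ with $\BR^\ell$, and we give these spaces the same Euclidean structure. For $M\subseteq L$, the projection $\fa_M\to\fa_L$ adds up the coordinates within each block of $L$. Its kernel is written $\fa_M^Q$ when $L$ is the Levi factor of $Q$.

Arthur's weight $v_M^Q(x)$ (see \cite{Ar1}) is a polynomial in the Iwasawa projections $H_P(x)\in\fa_M$, $P\in\msp(M)$. It is homogeneous of degree $\dim\fa_M^Q$, and it does not change when all these points are translated by one vector. The same polynomial defines $v_{M'}^{Q'}$. Over a number field $k$ one has $H_P(x)=\sum_vH_P(x_v)$. We need two properties.

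\begin{itemize}
\item[(W1)] The weights are left invariant under $M_H$. If $x\in M_H(F)K$, then $H_P(x)$ is independent of $P$, so $v_M^G(x)=0$ unless $M=G$. For the same reason, a component $x_v\in M_H(k_v)K_v$ of an ad\`ele $x$ can be replaced with $1$ without changing $v_M^G(x)$. The same holds for $H'$.

\item[(W2)] Let $T$ be a finite set of places, and let $M_v\subseteq M$ be a Levi subgroup for each $v\in T$. There are constants $c((Q_v))$, indexed by the families $Q_v\in\msf(M_v)$, such that
$$v_M^G(x)=\sum_{(Q_v)}c((Q_v))\prod_{v\in T}v_{M_v}^{Q_v}(x_v)\qquad\text{for }x\in\prod_{v\in T}H(k_v),$$
and $c((Q_v))=0$ unless the sum of the projections $\bigoplus_v\fa_{M_v}^{Q_v}\to\fa_M$ is injective. When all $M_v=M$, the formula holds for $H'$ with the same constants.
\end{itemize}
Property (W2) is Arthur's splitting formula followed by his descent formula in each factor \cite[Corollaries 7.4 and 7.2]{Ar2}. Both are formal identities of $(G,M)$-families.

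\subsection{Weighted orbital integrals}\label{ss:woi}

Let $F$ be local, with a nontrivial additive character $\psi$. On $\fs(F)$ and $\fs'(F)$ put $\hat f(X)=\int f(Z)\psi(\langle X,Z\rangle)\,dZ$, with the self-dual measure. For $X\in(\fm\cap\fs_\rs)(F)$ define
$$J_M^Q(\eta,X,f)=|D^\fs(X)|^{1/2}\int_{H_X(F)\bs H(F)}f(x^{-1}Xx)\,\eta(\det x)\,v_M^Q(x)\,dx,$$
where $|D^\fs(X)|=|\det(\mathrm{ad}X;\fg/\fg_X)|^{1/2}$. Define $J_{M'}^{Q'}(Y,f')$ in the same way, without $\eta$. Matching elements have equal discriminants.

The centralisers of matching elements always carry corresponding measures. For Theorem \ref{main} we also require, as in \cite{Li4}, that the Weyl integration formula hold on both sides with these measures. This means that the map $(x,Z)\mapsto x^{-1}Zx$ on $(H_X\bs H)\times\fs_X$, and its analogue for $H'$, have the discriminant as Jacobian. It is the case if all measures come from self-dual measures on the Lie algebras. This requirement fixes the ratio of the measures on $H(F)$ and $H'(F)$, and it is used only in Section \ref{ss:id}.

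In the rest of this section $F$ is non-archimedean. The following facts, and their analogues for $H'$ without $\eta$ and $\kappa$, are all that we use from \cite{Li3}.

\begin{itemize}
\item[(L1)] For $f\in\CC_c^\infty(\fs(F))$, the product $\kappa(X)J_M^G(\eta,X,f)$ is a locally constant function of $(p_{X_1},\dots,p_{X_\ell})$ \cite[Propositions 4.1 and 4.4]{Li3}.

\item[(L2)] The product $\kappa(U)\hat i_M^G(\eta,X,U)$ is a locally constant function of $p_U$ \cite[Lemmas 8.3 and 8.8]{Li3}. If $J_L^G(\eta,\cdot,f)=0$ for all $L\ne G$, then
\begin{equation}\label{e:kernel}
J_M^G(\eta,X,\hat f)=\int_{\fs(F)}f(U)\,\hat i_M^G(\eta,X,U)\,|D^\fs(U)|^{-1/2}\,dU.
\end{equation}
Indeed, by the definition \cite[(8.1.1) and (8.2.1)]{Li3} of the invariant distributions, the two sides differ by a sum of integrals against the functions $J_L^G(\eta,\cdot,f)$ with $M\subseteq L\neq G$.
\end{itemize}

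\subsection{Weil constants}

For a non-degenerate quadratic space $(\fv,q)$ with its self-dual measure, $\gamma_\psi(\fv)$ is the value of $\int_\Lambda\psi(q(Z))\,dZ$ for all large lattices $\Lambda$. We recall its properties from \cite{We}. It has modulus $1$ and is multiplicative in orthogonal sums. It equals $1$ if $\fv$ is hyperbolic, or if $\fv$ has a self-dual lattice and the residue characteristic is odd. Its analogue at a complex place is $1$. It changes sign when the norm form of a quadratic extension is multiplied by a non-norm. Finally, the local constants of a quadratic space over a number field have product $1$.

\begin{lem}\label{l:sign}
We have $\gamma_\psi(\fs(F))=1$ and $\gamma_\psi(\fs'(F))=(-1)^r\gamma_\psi(\fh(F))\gamma_\psi(\fh'(F))^{-1}$.
\end{lem}

\begin{proof}
The space $\fs$ is hyperbolic, so it suffices to prove $\gamma_\psi(\fg')=(-1)^r\gamma_\psi(\fg)$. This is a case of \cite{LM}, and here is a direct check. Let $d$ be the degree of $D$. Off-diagonal blocks form hyperbolic spaces, so $\gamma_\psi(\fg')=\gamma_\psi(D)^r$ and $\gamma_\psi(\fg)=\gamma_\psi(\Mat_d(F))^r$. Let $F_j/F$ be the unramified extension of degree $j$. Both $D$ and $\Mat_d(F)$ are cyclic algebras $\bigoplus_{0\le j<d}F_d\pi^j$, where $\pi^d$ is a uniformiser of $F$ in the first case and $1$ in the second. The summands with $j\neq0,d/2$ add up to a hyperbolic space, and the summand $j=0$ is common to both algebras. If $d$ is odd, then $r$ is even and we are done. If $d$ is even, the remaining summand has the form $\mathrm{Tr}_{F_{d/2}/F}(\pi^dN_{F_d/F_{d/2}}(x))$. A uniformiser is not a norm from $F_d$, so $\gamma_\psi(D)=-\gamma_\psi(\Mat_d(F))$.
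\end{proof}

\subsection{Flat functions}

The following notion plays the role of Labesse's lemma \cite[Lemma I.7.1]{Lab}. We state it for $\fs$. The definition and the proof are identical for $\fs'$.

\begin{defn}
An element $Z\in\fs_\rs(F)$ is flat if all idempotents of $F[Z^2]$ lie in $\CK$. A function in $\CC_c^\infty(\fs(F))$ is flat if its support consists of flat elements.
\end{defn}

\begin{lem}\label{l:flat}
\leavevmode
\begin{enumerate}
\item The flat elements form an open set, stable under $F^\times$, which meets every orbit in $\fs_\rs(F)$.
\item If $X\in(\fm\cap\fs_\rs)(F)$, $x\in H(F)$ and $x^{-1}Xx$ is flat, then $x\in M_H(F)K$.
\end{enumerate}
In particular, by \textup{(W1)}, every flat function satisfies \eqref{e:kernel}.
\end{lem}

\begin{proof}
(1) By the lemmas of Hensel and Krasner, the irreducible factors of $p_Z$ vary continuously with $Z$. Hence so do the idempotents of $F[Z^2]$, which gives openness. Scaling $Z$ does not change $F[Z^2]$. The idempotents span a compact $\CO_F$-subalgebra of $\fh(F)$. It lies in a maximal order, and every maximal order is conjugate to $\CK$.

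(2) The $p_{X_i}$ are pairwise coprime, so $\epsilon_i\in F[X^2]$ and $x^{-1}\epsilon_ix\in\CK$. Write $x\in yuK$, with $y\in M_H(F)$ and $u$ in the unipotent radical of a parabolic subgroup $P\cap H$, $P\in\msp(M)$. Then $u^{-1}\epsilon_iu\in\CK$. Since $\epsilon_iu\epsilon_i=\epsilon_i$, we get $u^{-1}=\sum_i(u^{-1}\epsilon_iu)\epsilon_i\in\CK$. As $u$ is unipotent, $u\in K$.
\end{proof}

\section{\textbf{Matching of orbits}}\label{s:orb}

Let $F$ be a local field or a number field. We use the standard embedding criterion for central simple algebras. A field $F_1$ of degree $j$ over $F$ embeds in a central simple algebra $A$ of degree $jN$ if and only if the index of $A\otimes F_1$ divides $N$. Its centraliser is then the algebra of degree $N$ over $F_1$ in the Brauer class of $A\otimes F_1$.

Let $p\in F[t]$ be monic and separable of degree $n$, with $p(0)\ne0$. Let $p_i$ be its irreducible factors, $n_i=\deg p_i$ and $F_i=F[t]/(p_i)$. Let $B_i$ be the quaternion algebra over $F_i$ with two anticommuting generators of squares $\delta$ and $t$. Put
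$$\beta_i=[\fg'\otimes F_i]-[B_i]\in\mathrm{Br}(F_i).$$
Describing orbits through these quaternion algebras is not new; see for instance \cite[\S2]{LiM}.

\begin{lem}\label{l:brauer}
\leavevmode
\begin{enumerate}
\item If $p=p_Y$ for some $Y\in\fs'(F)$, then all $\beta_i$ vanish.
\item If all $\beta_i$ vanish, then $p=p_Y$ for some Levi subgroup $L'$ and some $L'$-elliptic $Y\in(\wt{\fl'}\cap\fs'_\rs)(F)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $\epsilon_i$ be the unit of the factor $F_i$ of $F[Y^2]$. The algebra $\epsilon_i\fg'\epsilon_i$ has degree $2n_i$ and is equivalent to $\fg'$. The centraliser of $F_i$ in it is thus a quaternion algebra in the class of $\fg'\otimes F_i$. It contains $\epsilon_i\alpha$ and $\epsilon_iY$, so it is $B_i$.

(2) The \'etale $E$-algebra $E\otimes F_i$ has degree $n_i$. It splits $B_i$, hence $\fg'$, hence $D'$. So $e$ divides $n_i$. By the embedding criterion, $F_i$ embeds in $\Mat_{n_i/e}(C)$ with centraliser $B_i$. By the Skolem-Noether theorem, we may assume that the first generator of $B_i$ is $\alpha$. The second generator $Y_i$ anticommutes with $\alpha$ and has $p_{Y_i}=p_i$. Take $Y=\diag(Y_1,Y_2,\dots)$.
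\end{proof}

\section{\textbf{Statement of results}}\label{s:res}

\subsection{Flat pairs}

Let $F$ be non-archimedean.

\begin{defn}
A flat pair consists of flat functions $f$ on $\fs(F)$ and $f'$ on $\fs'(F)$ such that, for $X\in\fs_\rs(F)$,
$$\kappa(X)J_G^G(\eta,X,f)=\begin{cases}J_{H'}^{H'}(Y,f')&\text{if }X\da Y,\\0&\text{if $X$ matches no element of }\fs'_\rs(F).\end{cases}$$
\end{defn}

\begin{lem}\label{l:bump}
Let $U\da V$. For every sufficiently small compact open neighbourhood $\Omega$ of $p_U$, there is a flat pair with $\kappa(X)J_G^G(\eta,X,f)=1_\Omega(p_X)$ and $J_{H'}^{H'}(Y,f')=1_\Omega(p_Y)$ for all regular semi-simple $X$ and $Y$.
\end{lem}

\begin{proof}
We may assume that $U$ and $V$ are flat. Let $f_1$ be $\kappa$ times the characteristic function of a compact open neighbourhood of $U$ made of flat elements. Then $\kappa(X)J_G^G(\eta,X,f_1)$ is positive at $X=U$. By (L1) it equals a constant $c>0$ for $p_X\in\Omega$, if $\Omega$ is small. Put $f(Z)=c^{-1}1_\Omega(p_Z)f_1(Z)$, and construct $f'$ in the same way. The map $Y\mapsto p_Y$ is open on $\fs'_\rs(F)$, so its image contains $\Omega$ when $\Omega$ is small.
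\end{proof}

\begin{prop}\label{key}
Let $(f,f')$ be a flat pair and let $X\overset M\da Y$. Then
$$\kappa(X)J_M^G(\eta,X,\hat f)=\gamma_\psi(\fs'(F))\,J_{M'}^{H'}(Y,\hat{f'}).$$
\end{prop}

The proof is given in Section \ref{s:proof}. We first deduce the theorem.

\subsection{The identity between the kernels}\label{ss:id}

\begin{proof}[Proof of Theorem \ref{main}.(1)]
Let $W$ be a compact open neighbourhood of $U$ in $(\fs_U\cap\fs_\rs)(F)$ which $p$ maps bijectively onto a neighbourhood $\Omega$ of $p_U$. Let $W'\subseteq\fs'_V(F)$ correspond to $W$. Take $W$ so small that Lemma \ref{l:bump} provides a flat pair $(f,f')$, and that $\kappa(\cdot)\hat i_M^G(\eta,X,\cdot)$ and $\hat i_{M'}^{H'}(Y,\cdot)$ are constant on $W$ and $W'$. By \eqref{e:kernel} and the Weyl integration formula,
$$J_M^G(\eta,X,\hat f)=\int_WJ_G^G(\eta,Z,f)\,\hat i_M^G(\eta,X,Z)\,dZ=\vol(W)\,\kappa(U)\,\hat i_M^G(\eta,X,U).$$
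Likewise $J_{M'}^{H'}(Y,\hat{f'})=\vol(W')\,\hat i_{M'}^{H'}(Y,V)$. The two volumes are equal, so Proposition \ref{key} gives
$$\kappa(X)\kappa(U)\,\hat i_M^G(\eta,X,U)=\gamma_\psi(\fs'(F))\,\hat i_{M'}^{H'}(Y,V).$$
Now apply Lemma \ref{l:sign}.
\end{proof}

\begin{remark}\label{r:sign}
The factor $(-1)^r$ cannot be dropped. Let $E/F$ be unramified of odd residue characteristic, $\psi$ of conductor $\CO_F$, and $\fg'$ the quaternion division algebra. Then $n=r=1$ and $\gamma_\psi(\fh(F))=\gamma_\psi(\fh'(F))=1$. Let $a^{-1}$ be a uniformiser of $F$. Take $X=U=\mat1a$ and $Y=V$ with $Y^2=a$, so that $\kappa(X)\kappa(U)=1$. Up to positive factors, the two kernels are
$$\sum_{j\in\mathbb Z}\int_{a^j\CO_F^\times}\psi(a(t+t^{-1}))\eta(t)\,d^\times t\qquad\text{and}\qquad\int_{N_{E/F}(t)=1}\psi(a(t+t^{-1}))\,dt.$$
The terms with $j\ne0$ vanish. So we obtain positive multiples of two sums $\sum\chi(t+t^{-1})$, where $\chi$ is a nontrivial character of the residue field. The first runs over its units, and the second over the elements of norm $1$ in its quadratic extension. Together they take each value of $t+t^{-1}$ in the residue field exactly twice, so they add up to $0$. The first is nonzero, because its number of terms is prime to the residue characteristic. Hence the two kernels have opposite signs, whatever the Haar measures.
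\end{remark}

\subsection{The vanishing statement}

This part is already short in \cite[\S4.3]{Li4}. The argument goes back to \cite[Lemma 8.3]{Zh}, where it is credited to the referee.

\begin{proof}[Proof of Theorem \ref{main}.(2)]
For $Z=\mat AB\in\fs_\rs(F)$ we have $\omega Z\omega=h^{-1}Zh$, where $h=Z\omega=\diag(A,B)$ and $\eta(\det h)=\eta(Z)$. If $Z\in\fm$, then $h\in M_H(F)$. Let $f$ be flat. Then $f^\omega(Z)=f(\omega Z\omega)$ is also flat, and its Fourier transform is $(\hat f)^\omega$. Since $v_M^G(\omega x\omega)=v_M^G(x)$, we get
$$J_M^G(\eta,X,(\hat f)^\omega)=J_M^G(\eta,\omega X\omega,\hat f)=\eta(X)J_M^G(\eta,X,\hat f).$$
By \eqref{e:kernel}, it follows that $\hat i_M^G(\eta,X,\omega U\omega)=\eta(X)\hat i_M^G(\eta,X,U)$ for flat $U$. By (L2) the left side equals $\eta(U)\hat i_M^G(\eta,X,U)$. This proves the assertion for flat $U$, and every orbit contains a flat element.
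\end{proof}

\section{\textbf{Gaussian test functions}}\label{s:test}

\begin{lem}\label{l:gauss}
Let $F$ be non-archimedean and let $X\da Y$. There is a flat pair $(f,f')$ such that $\hat f$ and $\hat{f'}$ are flat and
$$\kappa(X)J_G^G(\eta,X,\hat f)=\gamma_\psi(\fs'(F))\,J_{H'}^{H'}(Y,\hat{f'})\neq0.$$
\end{lem}

\begin{proof}
Let $(g,g')$ be a flat pair given by Lemma \ref{l:bump} for $X\da Y$. For $a\in F^\times$ put
$$f(Z)=|a|^{-2n^2}g(a^{-2}Z)\,\psi(-a^{-2}q(Z)),$$
and define $f'$ from $g'$ by the same formula. Dilation by a square preserves flatness, matching and $\kappa$, and $q(Z)$ depends only on $p_Z$. Hence $(f,f')$ is a flat pair. The substitution $Z=a^2Z_0+aZ_1$ gives
$$\hat f(Z_0)=\psi(a^2q(Z_0))\int_{\fs(F)}g(Z_0+a^{-1}Z_1)\,\psi(-q(Z_1))\,dZ_1.$$
Let $\Lambda_0$ be a lattice under which $g$ is invariant, and put $\Lambda=a\Lambda_0$. For large $|a|$, the dual lattice $\Lambda^\vee$ lies in $\Lambda$ and $\psi\circ q$ is trivial on it. Averaging over translations by $\Lambda^\vee$ then shows that only $Z_1\in\Lambda$ contributes. The same holds for $f'$. For large $|a|$ we therefore have
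$$\hat f=\gamma_\psi(\fs(F))^{-1}\psi(a^2q)\,g,\qquad\hat{f'}=\gamma_\psi(\fs'(F))^{-1}\psi(a^2q)\,g'.$$
These functions are flat. As $\fs$ is hyperbolic, both sides of the required equality are $\psi(a^2q(X))$.
\end{proof}

\section{\textbf{The unramified case}}\label{s:unr}

Let $F$ be non-archimedean, with $2\delta\in\CO_F^\times$, and let $\fg'=\End_F(E^n)$. Let $f_0$ and $f'_0$ be the characteristic functions of the sets of elements of $\fs(F)$ and $\fs'(F)$ which preserve $\CO_F^{2n}$ and $\CO_E^n$ respectively. Give volume $1$ to $K$, to $K'$ and to the maximal compact subgroups of tori. The next statement is the weighted fundamental lemma.

\begin{thm}[{\cite[Theorem 10.9]{Li2}}]\label{t:wfl}
Suppose that $E$ is a field. Let $X\in(\fm\cap\fs_\rs)(F)$ and $Q\in\msf(M)$.
\begin{enumerate}
\item If $X\overset M\da Y$, then $\kappa(X)J_M^Q(\eta,X,f_0)=J_{M'}^{Q'}(Y,f'_0)$.
\item If $J_M^Q(\eta,X,f_0)\neq0$, then $\eta(X_b)=1$ for every block $X_b$ of $X$ relative to the Levi factor of $Q$.
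\end{enumerate}
\end{thm}

If $E=F\times F$, the two pairs coincide and both assertions are trivial.

We say that $X\in\fs(F)$ has good reduction if $f_0(X)=1$ and the reduction of $p_X$ is separable with nonzero constant term. We use the same term for $Y\in\fs'(F)$. The following fact is standard.

\begin{lem}\label{l:good}
If $X$ has good reduction, then $f_0(x^{-1}Xx)\ne0$ if and only if $x\in H_X(F)K$, and $J_G^G(\eta,X,f_0)=1$. The same holds for $Y$ and $f'_0$.
\end{lem}

\begin{proof}
We treat $Y$; for $X$, replace $\alpha$ with $\diag(1_n,-1_n)$. The ring $R=\CO_F[Y^2]$ is the maximal order of $F[Y^2]$. Since $2$, $\delta$ and $Y^2$ are units of $R$, we have $R[\alpha,Y]\simeq\Mat_2(R)$. The lattices stable under $\alpha$ and $Y$ thus form a single orbit under $F[Y^2]^\times$. This gives the first assertion. The second follows, because the discriminant is a unit and, for $X$, the character $\eta\circ\det$ is trivial on $H_X(F)K$.
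\end{proof}

\section{\textbf{Global data and trace formulae}}\label{s:glob}

\subsection{Approximation of the local data}\label{ss:app}

Return to the setting of Proposition \ref{key}. Choose a totally imaginary number field $k$ with a place $w$ such that $k_w=F$. After scaling $\alpha$, we may assume $\delta\in k$. Put $k'=k(\alpha)$, and choose another finite place $w'$ which does not split in $k'$. Let $\mathbf C$ be the central simple $k$-algebra of degree $2e$ with invariants $\inv(C)$ at $w$, $-\inv(C)$ at $w'$, and $0$ elsewhere. The invariants of $\mathbf C\otimes k'$ are killed by $e$, so $k'$ embeds in $\mathbf C$. By the Skolem-Noether theorem, the completion of $k'\subseteq\mathbf C$ at $w$ is isomorphic to $E\subseteq C$. The centraliser $\mathbf D'$ of $k'$ is a division algebra, because $\mathbf D'_w=D'$ is one. Thus $\Mat_m(\mathbf C)$ gives a model of the second pair over $k$ in which all the $M'$ are defined. From now on $H'$, $\fs'$ and so on denote these models, and $\eta$ is the character attached to $k'/k$.

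Replacing $\psi$ with $\psi(b^2\,\cdot)$ turns Proposition \ref{key} for $(X,Y)$ into the same statement for $(b^2X,b^2Y)$. Since $k^\times$ meets every square class of $F^\times$, we may assume that $\psi=\Psi_w$ for a character $\Psi$ of $\BA/k$.

Fix a maximal order of $\mathbf D'$, which defines the groups $K'_v$, and an order of $\mathbf C$ containing it. Choose a finite set $S_0\supseteq\{w,w'\}$ of finite places such that the following holds at every finite $v\notin S_0$. The element $2\delta$ is a unit, $\Psi_v$ has conductor $\CO_v$, and the completed order of $\mathbf C$ is $\End(\Lambda_v)$ for an $\CO_v$-lattice $\Lambda_v$. As $\Trd(\alpha)=0$, the lattice $\Lambda_v$ is free over $\CO_v[\alpha]$. A basis puts us in the situation of Section \ref{s:unr}, compatibly with the Levi subgroups and the compact subgroups, and we use the measures chosen there. The functions $f_0$ and $f'_0$ are then their own Fourier transforms. At the archimedean places, which are complex, we identify the two pairs in the same way, together with their compact subgroups and measures.

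\subsection{The trace formulae}

Let $p\in k[t]$ be monic and separable of degree $n$, with $p(0)\neq0$. Using companion matrices, choose a Levi subgroup $L$ and an $L$-elliptic element $X=\mat1A\in(\fl\cap\fs_\rs)(k)$ with $p_X=p$. Note that $\kappa(X)=1$ at every place. For a Bruhat-Schwartz function $\phi$ on $\fs(\BA)$, put
$$J_p(\phi)=\vol(A_L^\infty H_X(k)\bs H_X(\BA))\int_{H_X(\BA)\bs H(\BA)}\phi(x^{-1}Xx)\,\eta(\det x)\,v_L^G(x)\,dx,$$
where $A_L^\infty\simeq\fa_L$ is the group of positive real scalars in each block. If $p$ comes from $\fs'(k)$, Lemma \ref{l:brauer} allows us to choose $L$, $X$ and $Y$ with $X\overset L\da Y$. We then define $J'_p(\phi')$ by the analogous formula for $Y$, without $\eta$. The two volume factors agree, since $H_X\simeq H'_Y$ and $\fa_L=\fa_{L'}$. For all other $p$ put $J'_p=0$.

\begin{thm}[{\cite[Theorems 7.1 and 9.2]{Li1}, \cite[Theorems 7.1 and 9.2]{Li2}}]\label{t:tf}
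Let $\phi=\bigotimes_v\phi_v$. Suppose that some component of $\phi$ and some component of $\hat\phi$ have regular semi-simple support. Then $\sum_pJ_p(\phi)=\sum_pJ_p(\hat\phi)$, and both sums converge absolutely. The same holds for the $J'_p$ and functions on $\fs'(\BA)$.
\end{thm}

\section{\textbf{Proof of Proposition \ref{key}}}\label{s:proof}

\subsection{Orbits, places and functions}

Choose a finite place $w''\notin S_0$ which splits in $k'$. By weak approximation, there is $Y^0\in(\wt{\fm'}\cap\fs')(k)$, as close as we wish to $Y$ at $w$, whose blocks have Eisenstein polynomials at $w''$. It is regular semi-simple and $M'$-elliptic. Choose $X^0=\mat1{A^0}\in(\fm\cap\fs)(k)$ with $X^0\overset M\da Y^0$. By (L1), it suffices to prove the proposition for $X^0$ and $Y^0$.

Now choose a finite set $S\supseteq S_0$ of finite places such that $X^0$ and $Y^0$ have good reduction at all other finite places. Define $\phi=\bigotimes\phi_v$ and $\phi'=\bigotimes\phi'_v$ as follows.
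\begin{itemize}
\item At $w$, take the given pair $(f,f')$.
\item At $v\in S-\{w\}$, take the pair provided by Lemma \ref{l:gauss} for $X^0\da Y^0$.
\item At a finite place $v\notin S$, take $(f_0,f'_0)$.
\item At an archimedean place, take any Schwartz function $\phi_v=\phi'_v$.
\end{itemize}
Theorem \ref{t:tf} applies to $\phi$ and $\phi'$, because their components at $w'$ are flat and have flat Fourier transforms.

\subsection{Comparison of $J_p(\phi)$ and $J'_p(\phi')$}

Let $p$, $L$ and $X$ be as in the definition of $J_p$. Let $T$ be a finite set of places, disjoint from $S$ and containing the archimedean ones, such that $X$ has good reduction outside $S\cup T$. For $v\in T$, choose a Levi subgroup $L_v\subseteq L$ and an element $X_v\in\fl_v(k_v)$ conjugate to $X$ by some $\diag(y,y)\in L_H(k_v)$. By Lemmas \ref{l:flat}.(2) and \ref{l:good} and by (W1), only the components $x_v$ with $v\in T$ enter the weight in $J_p(\phi)$. So (W2) and the product formula for the discriminant show that the integral in $J_p(\phi)$ equals
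\begin{equation}\label{e:split}
\prod_{v\in S}J_G^G(\eta,X,\phi_v)\cdot\sum_{(Q_v)}c((Q_v))\prod_{v\in T}J_{L_v}^{Q_v}(\eta,X_v,\phi_v).
\end{equation}

\begin{lem}\label{l:match}
If $p$ comes from $\fs'(k)$, then $J_p(\phi)=J'_p(\phi')$.
\end{lem}

\begin{proof}
Take $X\overset L\da Y$, $L_v=L$ and $X_v=X$. Enlarge $T$ so that $Y$ also has good reduction outside $S\cup T$. The integral in $J'_p(\phi')$ then has an expansion of the form \eqref{e:split} with the same constants. The factors agree one by one. For $v\in S$ this is the definition of a flat pair, and for finite $v\in T$ it is Theorem \ref{t:wfl}.(1). At an archimedean place, the functions coincide and $X$ is $L_H(k_v)$-conjugate to $Y$.
\end{proof}

\begin{lem}\label{l:graph}
If $p$ does not come from $\fs'(k)$, then $J_p(\phi)=0$.
\end{lem}

\begin{proof}
Let $p_1,\dots,p_\ell$ be the irreducible factors of $p$, let $k_i=k[t]/(p_i)$, and let $\beta_i\in\mathrm{Br}(k_i)$ be as in Section \ref{s:orb}. The irreducible factors of $p$ over $k_v$ correspond to the places $\fp\mid v$ of the fields $k_i$. Choose $L_v$ and $X_v$ so that $X_v$ is $L_v$-elliptic. The blocks of $L_v$, and the standard basis vectors $[\fp]$ of $\fa_{L_v}$, are then indexed by these places. Suppose that $J_p(\phi)\neq0$, and fix a family $(Q_v)$ which gives a nonzero term in \eqref{e:split}.

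Call a place $\fp$ of $k_i$ \emph{obstructed} if $\beta_i$ is nontrivial at $\fp$. By Lemma \ref{l:brauer}.(2) and the Albert-Brauer-Hasse-Noether theorem, there is at least one obstructed place. For $v\in S$ we have $J_G^G(\eta,X,\phi_v)\ne0$, so $p$ comes from $\fs'(k_v)$. By Lemma \ref{l:brauer}.(1), no place above $v$ is obstructed. For $v\notin S$ the algebra $\fg'$ splits over $k_v$. Hence $\fp\mid v$ is obstructed exactly when the Hilbert symbol
\begin{equation}\label{e:symbol}
(\delta,t)_\fp=\eta_v(N_{k_{i,\fp}/k_v}(t))
\end{equation}
is $-1$. In particular, all obstructed places lie above finite places of $T$.

Form a bipartite graph, with multiple edges allowed. Its vertices are the indices $i$ and the pairs $(v,b)$, where $v\in T$ and $b$ is a block of the Levi factor of $Q_v$. Each obstructed place $\fp\mid v$ of $k_i$ is an edge, which joins $i$ to the pair $(v,b)$ with $\fp\in b$.

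Every vertex has even degree. At $i$, this holds because the local invariants of $\beta_i$ lie in $\{0,\frac12\}$ and have sum $0$. At $(v,b)$ with $v$ finite, it holds because the product of the symbols \eqref{e:symbol} over $\fp\in b$ is $\eta_v((X_v)_b)$, which is $1$ by Theorem \ref{t:wfl}.(2).

As the graph has an edge, it contains a cycle $\fp_1,\dots,\fp_{2s}$ of distinct edges. Consider the nonzero vector
$$\sum_{j=1}^{2s}(-1)^j[\fp_j]\in\bigoplus_{v\in T}\fa_{L_v}.$$
Its coordinates add up to $0$ at each vertex $(v,b)$, so it lies in $\bigoplus_v\fa_{L_v}^{Q_v}$. They add up to $0$ at each vertex $i$, so its image in $\fa_L$ is $0$. By (W2), $c((Q_v))=0$, which is a contradiction.
\end{proof}

\subsection{End of the proof}

Lemmas \ref{l:match} and \ref{l:graph} and Theorem \ref{t:tf} give
$$\sum_pJ_p(\hat\phi)=\sum_pJ'_p(\hat{\phi'}).$$
At each archimedean place, choose $\phi_v$ so that $\hat\phi_v$ is nonnegative, is supported in a small neighbourhood of $X^0$, and satisfies $J_G^G(\eta,X^0,\hat\phi_v)=1$. Consider a polynomial $p$ which contributes to either sum. The finite components of $\hat\phi$ and $\hat{\phi'}$ confine its coefficients to a fixed fractional ideal of $k$, which is discrete in $k_\infty=k\otimes\BR$. The archimedean components force $p$ to be close to $p^0=p_{X^0}$. Hence, once the neighbourhoods are small enough,
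\begin{equation}\label{e:one}
J_{p^0}(\hat\phi)=J'_{p^0}(\hat{\phi'}).
\end{equation}

For $v\in S-\{w\}$, the functions $\hat\phi_v$ and $\hat{\phi'_v}$ are flat. At the finite places outside $S$, the elements $X^0$ and $Y^0$ have good reduction. By (W1), the weights on both sides of \eqref{e:one} therefore depend only on $x_w$ and $x_\infty$. In the archimedean integral we may replace $Y^0$ with $X^0$, since they are $M_H(k_\infty)$-conjugate. Then $x_\infty$ is integrated on both sides against the same probability measure on $H_{X^0}(k_\infty)\bs H(k_\infty)$.

Now shrink the neighbourhoods of $X^0$. The orbit of $X^0$ is closed, so the support of this measure shrinks to the base point. The weights are continuous, and $x_w$ stays in a compact set modulo the centraliser. In the limit, after cancelling the volume factors, \eqref{e:one} becomes
$$J_M^G(\eta,X^0,\hat f)\prod_{v\in S-\{w\}}J_G^G(\eta,X^0,\hat\phi_v)=J_{M'}^{H'}(Y^0,\hat{f'})\prod_{v\in S-\{w\}}J_{H'}^{H'}(Y^0,\hat{\phi'_v}).$$
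Put $\gamma_v=\gamma_{\Psi_v}(\fs'(k_v))$, and recall that $\kappa(X^0)=1$ at every place. By Lemma \ref{l:gauss}, the two products are nonzero and the first is $\prod_{v\in S-\{w\}}\gamma_v$ times the second. Since $\gamma_v=1$ for $v\notin S$, Weil's product formula shows that this ratio is $\gamma_w^{-1}$. Thus
$$\kappa(X^0)J_M^G(\eta,X^0,\hat f)=\gamma_\psi(\fs'(F))\,J_{M'}^{H'}(Y^0,\hat{f'}).$$
This proves Proposition \ref{key} and completes the proof of Theorem \ref{main}.\qed

\end{document}
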